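\documentclass[twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Counting the vacancies of a disordered MoS$_2$ film from one DC or optical spectrum: an exact inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A Hamiltonian fixes its conductivity, but it is far less obvious that the conductivity fixes the number of defects. Simulations of monolayer MoS$_2$ indicate that the concentration of dilute, randomly placed sulfur vacancies can be recovered by fitting one spectrum to configurational averages. This Letter proves a stronger statement that needs no averages. For a finite-range tight-binding sample with lifetime broadening, the DC conductivity on any interval of Fermi energies, or the optical conductivity on any interval of frequencies, determines the trace of the squared velocity. This trace counts surviving bonds. For almost every hopping strength it gives the exact number of vacancies, at any concentration, in any arrangement and in the presence of unknown on-site disorder. At zero temperature a data error $\varepsilon$ changes the trace per site by at most $C\varepsilon^\theta$, uniformly in the sample size. For DC data the optimal exponent is shown to be a harmonic measure. The same argument proves that the existing fitting method converges at every concentration and temperature and on every window, with relative error $O(M^{-1/2})$ for $M$ sulfur sites.
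\end{abstract}

\maketitle

Monolayer transition metal dichalcogenides combine atomic thickness with a direct gap of a size useful for optoelectronics~\cite{wang}. Real films contain chalcogen vacancies, and transport depends both on their number~\cite{qiu} and on their arrangement~\cite{pecchia}. A way of counting them from a conductivity measurement should therefore assume as little as possible about where they sit and about what other disorder is present.

Mukim \emph{et al.}~\cite{mukim} proposed to compare the spectrum of one sample with configurational averages (CA) and to minimise the misfit. Duarte \emph{et al.}~\cite{duarte} applied this idea to a 13-orbital model of MoS$_2$. They recovered vacancy concentrations of up to $8\%$ from simulated DC and optical conductivities and argued that the approach is general. It has since been extended to spatial mapping~\cite{sudoku}, experimental data~\cite{duarte2}, light--matter coupling~\cite{cavity} and correlated disorder~\cite{costa}, and neural networks have been trained for related tasks~\cite{percebois}. These methods need a prescribed ensemble of disorder. Their support is numerical, supplemented by an ergodic hypothesis and a linearisation in the concentration~\cite{mukim}. I know of no proof that the minimum is unique, and of no error bound.

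In this Letter I show that either spectrum determines the vacancy count of an individual sample without any ensemble. I find the optimal stability exponent of the DC inversion, and I prove that the misfit method converges. Several tools are borrowed: the current--current correlation measure~\cite{klein,cgh}, the link between asymptotic tails and sum rules~\cite{altarelli}, power laws for analytic continuation~\cite{demanet,trefethen,grabovsky}, and convex bounds on spectral functions~\cite{lawrence,mutzel}. The new step is to identify one quantity that counts bonds and can be recovered from any window of either spectrum. All proofs are in the Supplemental Material (SM).

Consider a crystal with periodic boundaries, finitely many orbitals per atom and known finite-range hopping matrices $t_{ij}$. It has $M$ removable sites, called sulfur sites, which are equivalent under symmetries that map $x$ to $\pm x$. In MoS$_2$ these symmetries are the translations and the horizontal mirror. A \emph{sample} is obtained by deleting any set $V$ of $K=nM$ sulfur atoms and giving each remaining atom an arbitrary Hermitian on-site matrix. The only restriction is a known bound $\|H\|\le W$ on its Hamiltonian. Charge puddles, atomic spin--orbit coupling, level shifts next to vacancies and an offset of the Fermi level may thus all be unknown. With $\hbar=k_B=1$, the velocity is $v_{ij}=id_{ij}t_{ij}$, where $d_{ij}$ is the $x$ component of the bond vector.

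Up to a known prefactor, the Kubo--Greenwood conductivity at Fermi energy $E$ and frequency $\omega$ is
\begin{multline}
\Gamma(E,\omega)=\frac1M\int dE'\,\frac{f(E'-E)-f(E'+\omega-E)}{\omega}\\
\times\Tr\big[vL(E'-H)\,vL(E'+\omega-H)\big].
\label{kubo}
\end{multline}
Here $f$ is the Fermi function at temperature $T\ge0$, and $L(z)=\eta/[\pi(z^2+\eta^2)]$ describes a constant self-energy $-i\eta$ with $\eta>0$. I write $\Gamma(\lambda)$ for either the DC spectrum $\Gamma(\lambda,0)$ or the optical spectrum $\Gamma(0,\lambda)$. The input is a function $\Gamma_{\rm obs}$ with $|\Gamma_{\rm obs}-\Gamma|\le\varepsilon$ on a compact interval $I$ of positive length. Constants $C,c>0$ may depend on the hoppings and on $W,\eta,T,I$, but never on $M$ or on the sample.

In terms of the eigenpairs of $H$, define
\begin{equation}
m_H=\frac1M\sum_{r,s}|\langle r|v|s\rangle|^2\,\delta_{(\epsilon_r,\epsilon_s)} .
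\end{equation}
This is a positive measure on $[-W,W]^2$, symmetric under exchange of its arguments. Equation~(\ref{kubo}) reads $\Gamma(\lambda)=m_H(k_\lambda)$, where $m(k)=\int k\,dm$ and the kernel $k_\lambda$ does not depend on the sample. The total mass is
\begin{equation}
q=\frac{\Tr v^2}{M}=\frac1M\sum_{\{i,j\}}b_{ij},\qquad b_{ij}=2d_{ij}^2\Tr t_{ij}t_{ij}^\dagger ,
\label{mass}
\end{equation}
where the sum runs over surviving bonds. It contains no on-site term, and it is at most its pristine value $q_0$.

Integrating Eq.~(\ref{kubo}) over all $E$ and all $\omega$ gives $q$, a version of the $f$-sum rule. That route needs a two-dimensional data set. A single spectrum turns out to be enough, because
\begin{equation}
\lim_{E\to\infty}E^4\Gamma(E,0)=\frac{\eta^2q}{\pi^2},\quad
\lim_{\omega\to\infty}\omega^3\Gamma(0,\omega)=\frac{\eta q}{\pi}.
\label{tails}
\end{equation}
Both limits hold at every temperature and filling. In the second, transitions that empty a level and transitions that fill it contribute equally, so the occupations cancel.

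The tails need not be measured, since $\Gamma$ is analytic. Consider all positive symmetric measures $m$ on $[-W,W]^2$ that satisfy
\begin{equation}
m(1)\le q_0,\qquad |m(k_\lambda)-\Gamma_{\rm obs}(\lambda)|\le\varepsilon\quad(\lambda\in I).
\label{lp}
\end{equation}
Let $q_-$ and $q_+$ be the infimum and supremum of $m(1)$. These two linear programs are the inversion. They involve no disorder configuration and do not grow with the sample.

To state their accuracy, let $\Sigma=\{x\pm i\eta:|x|\le W\}$. Let $h$ be the continuous function on the Riemann sphere that equals $1$ on $I$, equals $0$ on $\Sigma$ and is harmonic elsewhere. Put $\alpha=h(\infty)\in(0,1)$.

\begin{theorem}
For either spectrum and every sample,
\[
q_-\le q\le q_+,\qquad q_+-q_-\le\varphi(\varepsilon),
\]
where $\varphi(\varepsilon)\to0$ as $\varepsilon\to0$, and $\varphi$ is independent of $M$ and of the sample. At $T=0$ one may take $\varphi(\varepsilon)=C_\theta\varepsilon^\theta$ for some $\theta>0$. For DC data at $T=0$, every $\theta<\alpha$ is allowed.
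\end{theorem}

It remains to pass from bonds to vacancies. Let $a>0$ be the total weight $b_{ij}$ of the bonds joining one sulfur site to non-sulfur atoms. Let $b=\sum_jb_{ij}$ and $b_2=\sum_jb_{ij}^2$, summed over the other sulfur sites. Equation~(\ref{mass}) gives
\begin{equation}
M(q_0-q)=(a+b)K-\sum_{\{i,j\}\subset V}b_{ij}.
\label{count}
\end{equation}
Theorem~1 provides an estimate $X$ of the left side with error at most $\gamma=M\varphi(\varepsilon)/2$.

\begin{theorem}
(i) Every sample satisfies
\[
\frac{X-\gamma}{a+b}\le K\le\frac{X+\gamma}{a+b/2}.
\]
If $b=0$ and $\gamma<a/2$, then $K$ is the integer nearest to $X/a$.

(ii) Fix sulfur--sulfur weights with $p$ distinct nonzero values. For Lebesgue-almost every $a$ there is $c>0$ such that, for every $M$ and every sample, $X$ determines $K$ exactly whenever $\gamma<cM^{-p-1}$.

(iii) If the $K$ vacancies are placed uniformly at random, an explicit estimate $\hat K(X)$ has root-mean-square error at most $(n\sqrt{Mb_2/2}+\gamma)/a$.
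\end{theorem}

At $T=0$, data accurate to an inverse power of $M$ therefore give the exact count. Part (ii) applies to any finite-range Wannier model, such as that of Ref.~\cite{duarte}, for almost every overall scale of the Mo--S hoppings. The SM shows that exceptional values of $a$ can occur.

Parts (i) and (iii) are easy to evaluate for the Slater--Koster model of Refs.~\cite{cappelluti,roldan}. Its parameters are $V_{pd\sigma}=-2.619$, $V_{pd\pi}=-1.396$, $V_{pp\sigma}=0.696$ and $V_{pp\pi}=0.278$, in eV. In units of eV and the lattice constant, they give $a=10.76$, $b=3.83$ and $b_2=3.67$. With exact data, the two bounds in (i) differ by a factor $1.15$, however the vacancies cluster. For the size and concentration used in Ref.~\cite{duarte}, $M=2\times64^2$ and $n=4\%$, the bound in (iii) is $0.46$ of a vacancy out of about $328$.

How much does the window matter? If $I\supset[-\Lambda,\Lambda]$ with $\Lambda>\rho_0=\sqrt{W^2+\eta^2}$, then
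\begin{equation}
\alpha\ge1-\frac4\pi\arctan\frac{\rho_0}{\Lambda}.
\label{wide}
\end{equation}
So $\alpha>0.4$ for $\Lambda=2\rho_0$, and $\alpha\to1$ for wide windows. A window deep inside the band is screened by $\Sigma$ and has a very small exponent. In the worst case no algorithm avoids this loss.

\begin{theorem}
Consider DC data at $T=0$. For every $\delta>0$ there is a crystal with $b=0$ and the following property. For all small $\varepsilon$ and all $M\ge M_0(\varepsilon)$, it has two samples whose spectra differ by at most $\varepsilon$ on $I$ and whose concentrations differ by at least $\varepsilon^{\alpha+\delta}$.
\end{theorem}

When $b=0$ one has $n=(q_0-q)/a$. Theorems~1 and~3 thus identify $\alpha$ as the optimal exponent for recovering $n$ over this class of models.

The loss disappears when the disorder ensemble is known, which is the setting of Ref.~\cite{duarte}. Suppose that the on-site matrices are those of the perfect crystal and that the vacancies are placed uniformly at random. Let $\bar\Gamma_n$ be the CA spectrum with $nM$ vacancies, and let $\|\cdot\|_I$ be the root mean square over $I$. The misfit function is
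\begin{equation}
\chi(n')=\|\Gamma_{\rm obs}-\bar\Gamma_{n'}\|_I^2,\qquad n'\in\{0,\tfrac1M,\dots,1\}.
\end{equation}

\begin{theorem}
For either spectrum, every $T\ge0$, every window and all $n,n'$,
\begin{equation}
\|\bar\Gamma_n-\bar\Gamma_{n'}\|_I\ge c\,|n-n'|.
\label{lip}
\end{equation}
If $\varepsilon$ also bounds the error in the tabulated averages, every minimiser $\hat n$ of $\chi$ satisfies
\begin{equation}
\big\langle(\hat n-n)^2\big\rangle^{1/2}\le C\big(n/\sqrt M+\varepsilon\big).
\label{rate}
\end{equation}
Both statements remain true if the integral over $I$ is replaced by a mean over any uniform mesh finer than a fixed spacing independent of $M$.
\end{theorem}

For the conductivity~(\ref{kubo}), this establishes the generality proposed in Ref.~\cite{duarte}, with no restriction to dilute vacancies and no ergodic hypothesis. For $\varepsilon=0$ the misfit gives the exact count with probability at least $1-C^2n^2M$. This is consistent with the errors attributed to impurity pairs in Ref.~\cite{mukim}. The assumed ensemble does matter. The SM gives a model in which paired vacancies bias the misfit minimum at arbitrarily large $M$, while Theorem~2(i) remains exact.

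These results have limits. They concern independent electrons with known hoppings, broadening and calibration. They use the Lorentzian tails of $L$. The convergence in Theorem~1 and all of Theorem~4 survive an additional Gaussian smearing of $L$, but a pure Gaussian or Jackson kernel is not covered, nor is a Landauer transmission. Some restriction of this kind is necessary: at $\eta=0$ the optical spectrum can fail to distinguish $n$ from $1-n$ (SM). The constants in Theorems~1 and~4 are not evaluated, although the programs~(\ref{lp}) supply their own error bar for any given data. Exact counting from a narrow window may require more precision than experiments offer. I have not found the optimal optical exponent, or a rate in Theorem~1 for $T>0$.

In summary, any window of the broadened DC or optical conductivity of one sample determines $\Tr v^2$. For almost every hopping strength this fixes the number of vacancies, whatever their arrangement and the on-site disorder. The inversion needs no configurational average, and its DC stability exponent is optimal. When the ensemble is known, the same identity proves that the misfit method converges with relative error $O(M^{-1/2})$.

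\section{Additional Information}
\noindent No simulations or measurements were performed. The numbers quoted follow by hand from published parameters.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Asymptotic identities and uniqueness}

Write the difference quotient in Eq.~(\ref{kubo}) as an integral of $-f'$. The kernel becomes
\begin{equation}
k(x,y)=\int d\xi\,[-f'(\xi)]\int_0^1du\;L\big(E+\xi+(u-1)\omega-x\big)\,L\big(E+\xi+u\omega-y\big),
\label{kernel}
\end{equation}
with $-f'$ a delta function at $T=0$. Here $(E,\omega)=(\lambda,0)$ or $(0,\lambda)$.

Let $\mathcal D$ be the closed $\eta/4$-neighbourhood of $[-W,W]$ in $\mathbb C$. Let $\mathcal A$ be the separable Banach space of functions continuous on $\mathcal D^2$ and analytic inside, with the supremum norm. For $x\in\mathcal D$ and $|{\rm Im}\,z|\le\eta/2$,
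\begin{equation}
|L(z-x)|\le C/(1+|z|^2).
\label{Lbound}
\end{equation}
Hence $\lambda\mapsto k_\lambda\in\mathcal A$ is bounded and analytic in the strip $|{\rm Im}\,\lambda|<\eta/2$.

Call a functional $m\in\mathcal A^*$ symmetric if it is invariant under $x\leftrightarrow y$, and put $\Gamma_m(\lambda)=m(k_\lambda)$. A symmetric signed measure on $[-W,W]^2$ is such a functional, with norm at most its total variation.

\begin{lemma}
For symmetric $m$, as $\lambda\to+\infty$, one has $\lambda^4\Gamma_m\to\eta^2m(1)/\pi^2$ in the DC case and $\lambda^3\Gamma_m\to\eta\,m(1)/\pi$ in the optical case.
\end{lemma}

\begin{proof}
All limits below are uniform in $(x,y)\in\mathcal D^2$. In the DC case, the region $|\xi|>\lambda/2$ of Eq.~(\ref{kernel}) has exponentially small weight. On the remaining region, $\lambda^4L(\lambda+\xi-x)L(\lambda+\xi-y)$ is bounded and tends pointwise to $\eta^2/\pi^2$. Dominated convergence gives the claim.

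In the optical case,
\[
\omega^3k_\omega(x,y)=\omega^2\int dE\,[f(E)-f(E+\omega)]\,L(E-x)\,L(E+\omega-y).
\]
Put $F(x)=\int f(E)L(E-x)\,dE$. On $E>-\omega/2$, the factor $\omega^2L(E+\omega-y)$ is bounded and tends to $\eta/\pi$, while $f(E+\omega)\to0$. By Eq.~(\ref{Lbound}) this part tends to $(\eta/\pi)F(x)$. On $E<-\omega/2$, substitute $E'=E+\omega$. Since $\int L(E'-y)\,dE'=1$, the same argument gives $(\eta/\pi)[1-F(y)]$. The total is $(\eta/\pi)[1+F(x)-F(y)]$, and a symmetric $m$ annihilates $F(x)-F(y)$.
\end{proof}

Taking $m=m_H$ gives Eq.~(\ref{tails}).

\begin{lemma}
For each $c_0>0$ there is $c_1>0$ such that every symmetric $m$ with $\|m\|\le1$ and $|m(1)|\ge c_0$ satisfies $\sup_I|\Gamma_m|\ge c_1$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such functionals with $\sup_I|\Gamma_{m_j}|\to0$. By the Banach--Alaoglu theorem, a subsequence converges weak-$*$ to a symmetric $m$. It has $|m(1)|\ge c_0$ and $\Gamma_m=0$ on $I$. By analyticity $\Gamma_m$ vanishes on the real axis, which contradicts Lemma~1.
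\end{proof}

The measure $m_H$ satisfies the constraints~(\ref{lp}), so $q_-\le q\le q_+$. The difference $m$ of any two measures that satisfy them has total variation at most $2q_0$, and $\sup_I|\Gamma_m|\le2\varepsilon$. Lemma~2, applied to $m/2q_0$, shows that $m(1)\to0$ uniformly as $\varepsilon\to0$. This proves the first assertion of Theorem~1.

Both lemmas use only the analyticity and normalisation of $L$, the bound~(\ref{Lbound}) and the limit $z^2L(z)\to\eta/\pi$. Convolution with a Gaussian preserves all four properties.

\section{Stability at zero temperature}

Let $m$ be a difference as above, with $\varepsilon\le1$. We must bound $|m(1)|$.

\emph{DC spectrum.} Here $k_z(x,y)=L(z-x)L(z-y)$. The function $\Phi(z)=(\pi/\eta)^2(z^2+\eta^2)^2\Gamma_m(z)$ is analytic on the sphere outside $\Sigma$, and $\Phi(\infty)=m(1)$. It is bounded on compact sets disjoint from $\Sigma$, uniformly in $m$.

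Fix $0<\delta<\alpha$. The boundary of $\{h>\delta\}\setminus I$ lies in $I\cup\{h=\delta\}$. We have $|\Phi|\le C\varepsilon$ on the first set and $|\Phi|\le C_\delta$ on the second. Compare the subharmonic function $\ln|\Phi|$ with the harmonic function $(h-\delta)/(1-\delta)$. The maximum principle gives
\[
|m(1)|\le(C\varepsilon)^{\theta}C_\delta^{1-\theta},\qquad\theta=\frac{\alpha-\delta}{1-\delta}.
\]
Every $\theta<\alpha$ is obtained in this way.

For Eq.~(\ref{wide}), enlarge $\Sigma$ to the disc $|z|\le\rho_0$ and shrink $I$ to $\rho_0\le|\lambda|\le\Lambda$. This can only lower $h(\infty)$. The map $z\mapsto z+\rho_0^2/z$ sends the resulting domain to the complement of $[-\Lambda',\Lambda']$, where $\Lambda'=\Lambda+\rho_0^2/\Lambda$, and sends the circle to $[-2\rho_0,2\rho_0]$. Harmonic measure at infinity is then the arcsine law. Hence $\alpha\ge1-(2/\pi)\arcsin(2\rho_0/\Lambda')$, which is Eq.~(\ref{wide}).

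\emph{Optical spectrum.} We use the two-constants theorem~\cite{ransford}: if an analytic function is bounded by $C$ in a domain and by $\varepsilon$ on a segment in it, then it is $O(\varepsilon^\theta)$ on each compact subset, with $\theta>0$ depending only on the geometry.

Put $P_x(z)=(z-x)^2+\eta^2$ and $g=y-x-\omega$. Partial fractions give
\begin{multline*}
\omega k_\omega=\int_{-\omega}^0L(E-x)L(E+\omega-y)\,dE
=\frac{\eta^2}{\pi^2g(g^2+4\eta^2)}\bigg\{\ln\frac{P_x(0)P_y(0)}{P_x(-\omega)P_y(\omega)}\\
+\frac g\eta\Big[\arctan\frac{\omega+x}\eta+\arctan\frac{\omega-y}\eta+\arctan\frac y\eta-\arctan\frac x\eta\Big]\bigg\}.
\end{multline*}
Let $\rho=2W+2\eta$ and take $\omega>\rho$. Extract $-4\ln\omega$ from the logarithm, and use $\arctan u=\pi/2-\arctan(1/u)$ in the first two arctangents. After integration against $m$,
\[
\omega^3\Gamma_m(\omega)=A(\omega)+B(\omega)\ln\omega .
\]
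The functions $A$ and $B$ are analytic for $|\omega|>\rho$, including at infinity. They are bounded for $|\omega|\ge3\rho/2$, uniformly in $m$. Moreover $B(\infty)=0$, so $A(\infty)=\eta\,m(1)/\pi$ by Lemma~1.

The two-constants theorem in the strip $|{\rm Im}\,\omega|<\eta/2$ gives $\Gamma_m=O(\varepsilon^{\theta_1})$ on $[3\rho,4\rho]$. Apply it again to $\Phi(s)=A(e^s)+sB(e^s)$, which is analytic for ${\rm Re}\,s>\ln\rho$. This gives $\Phi=O(\varepsilon^\theta)$ on the segment ${\rm Re}\,s=\ln2\rho$, $|{\rm Im}\,s|\le3\pi$. Now
\[
\Phi(s+2\pi i)-\Phi(s)=2\pi iB(e^s).
\]
So $B$, and then $A$, is $O(\varepsilon^\theta)$ on the circle $|\omega|=2\rho$. The maximum principle gives $A(\infty)=O(\varepsilon^\theta)$. This completes the proof of Theorem~1.

\section{From bonds to vacancies}

Let $Y$ denote the sum in Eq.~(\ref{count}). Each vacancy has total weight at most $b$ to other vacancies, so $0\le Y\le bK/2$. This proves Theorem~2(i).

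For (ii), let $\beta_1,\dots,\beta_p$ be the distinct sulfur--sulfur weights, and let $z$ be the number of sulfur neighbours of a sulfur site. Then
\[
Mq={\rm const}+a(M-K)+\sum_r\beta_rB_r,
\]
where the integer $B_r\in[0,zM]$ counts surviving bonds of weight $\beta_r$. Samples with different $K$ therefore have values of $Mq$ that differ by at least
\[
\Delta_M=\min\Big\{\Big|ak+\sum_r\beta_rj_r\Big|:\ k,j_r\in\mathbb Z,\ 1\le k\le M,\ |j_r|\le zM\Big\}.
\]
So $K$ is determined when $2\gamma<\Delta_M$. The set of $a$ with $\Delta_M<M^{-p-1}$ has measure at most
\[
2M^{-p-1}(2zM+1)^p\sum_{k\le M}k^{-1}=O(M^{-1}\ln M).
\]
This is summable over $M=2^j$. The Borel--Cantelli lemma and the monotonicity of $\Delta_M$ give, for almost every $a$, a constant $c>0$ with $\Delta_M\ge2cM^{-p-1}$ for all $M$.

For (iii), take $M\ge4$. The mean of Eq.~(\ref{count}) is
\[
J(K)=(a+b)K-\frac{bK(K-1)}{2(M-1)}.
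\]
Its increments $a+b-bK/(M-1)$ are at least $a$. Interpolate $J$ linearly, extend it with slope $a$, and set $\hat K=J^{-1}(X)$. Then $|\hat K-K|\le(|Y-\langle Y\rangle|+\gamma)/a$.

For distinct sulfur sites put $c_{ij}=b_{ij}-b/(M-1)$. Then $Y-\langle Y\rangle=\sum_{\{i,j\}\subset V}c_{ij}$, and every row of $c_{ij}$ sums to zero. Let $S=\sum_{i<j}c_{ij}^2\le Mb_2/2$. Because the row sums vanish, the products $c_{ij}c_{kl}$ sum to $-2S$ over ordered pairs of bonds sharing one site, and to $S$ over disjoint ones. If $\pi_r$ is the probability that $r$ given sites are vacant, then
\[
\Var Y=S(\pi_2-2\pi_3+\pi_4)\le S\pi_2\le n^2Mb_2/2 .
\]
The first inequality holds because the bracket is the probability that two given sites are vacant and two others are not. This proves (iii).

In the Slater--Koster model, $\Tr t_{ij}t_{ij}^\dagger=V_\sigma^2+2V_\pi^2$ for both $p$--$d$ and $p$--$p$ bonds. The three Mo neighbours of a sulfur site have $\sum d^2=1/2$. Its six in-plane sulfur neighbours have $\sum d^2=3$ and $\sum d^4=9/4$, and the vertical bond has $d=0$. Hence $a=V_{pd\sigma}^2+2V_{pd\pi}^2$, $b=6(V_{pp\sigma}^2+2V_{pp\pi}^2)$ and $b_2=b^2/4$.

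\section{Optimality of the exponent}

\emph{The crystal.} Give each sulfur atom one orbital, joined by a hopping $0<t<W/4$ to its own Mo orbital. The bond has projection $d\ne0$, and there are no other hoppings. The two on-site energies can place the levels of this dimer at any $x,y\in[-W,W]$ with $|x-y|\ge2t$. The velocity between its eigenstates always has modulus $|d|t$, and its diagonal elements vanish. An intact dimer therefore contributes $2d^2t^2(\eta/\pi)^2/(P_xP_y)$ to $M\Gamma$. A vacancy contributes nothing.

\emph{A rational function that is small on $I$.} We discretise a condenser potential, as in the classical Zolotarev problem~\cite{saff}. Let $W_t=W-4t$, and define $\Sigma_t,h_t,\alpha_t$ with $W_t$ in place of $W$. As $t\to0$, $h_t$ decreases to a bounded harmonic function with the boundary values of $h$, except possibly at the four tips of $\Sigma$. By the extended maximum principle, $\alpha_t\to\alpha$. Fix $t$ with $\alpha_t<\alpha+\delta/2$.

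The Riesz decomposition~\cite{ransford} gives
\[
h_t=\alpha_t+\tau(U_\Sigma-U_I),\qquad U_\bullet(z)=\int\ln|z-w|\,d\nu_\bullet(w),
\]
where $\tau>0$ and $\nu_\Sigma,\nu_I$ are probability measures on $\Sigma_t$ and $I$. Each potential is harmonic near the support of the other measure. Both potentials are therefore continuous, and the measures have no atoms. By reflection symmetry, $\nu_\Sigma$ is the average of the translates by $\pm i\eta$ of a probability measure $\nu$ on $[-W_t,W_t]$.

Choose $-W_t=x_0<\dots<x_\ell=W_t$ with $\nu([x_{j-1},x_j])=1/\ell$. Choose $2\ell+2$ points $e_i\in I$ whose normalised counting measures converge weakly to $\nu_I$ as $\ell\to\infty$. Define
\[
\Psi(z)=\frac{\prod_i(z-e_i)}{\prod_jP_{x_j}(z)},\qquad\Psi(\infty)=1 .
\]
The discrete potentials converge uniformly away from the supports. On $I$ itself, $\sum_i\ln|z-e_i|\le2\ell[U_I(z)+o(1)]$ uniformly. To see this, truncate the logarithm from below and apply Dini's theorem, using the continuity of $U_I$. Since $h_t=1$ on $I$,
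\begin{equation}
\sup_I|\Psi|\le\exp\{-2\ell[(1-\alpha_t)/\tau+o(1)]\}.
\label{small}
\end{equation}

The residue at $x_j+i\eta$ has modulus
\[
\frac{\prod_i|x_j+i\eta-e_i|}{\prod_i|x_j-x_i+2i\eta|\ \prod_{i\ne j}|x_j-x_i|}.
\]
Uniform convergence controls the first two products. For the third, compare each $x_i$ with the adjacent interval on the side of $x_j$. Monotonicity of the logarithm gives $\sum_{i\ne j}\ln|x_j-x_i|\ge\ell\int\ln|x_j-x|\,d\nu(x)$. Since $h_t=0$ on $\Sigma_t$, all residues are at most $\exp\{2\ell[\alpha_t/\tau+o(1)]\}$.

\emph{The two samples.} Write $\Psi=1+\sum_j(A_jz+B_j)/P_{x_j}$, with real coefficients bounded by a constant times the residues. Put $y_1=W-2t$ and $y_2=W$. The polynomials $P_{x_j},P_{y_1},P_{y_2}$ form a basis of the real quadratics. Their determinant is a nonzero constant times a Vandermonde determinant, and is bounded away from zero because the three points are at least $2t$ apart. Expanding $A_jz+B_j$ in this basis gives
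\[
\frac{\Psi}{P_{y_1}P_{y_2}}=\sum_{(x,y)}\frac{w_{xy}}{P_xP_y},\qquad
\sum|w_{xy}|\le Z=\exp\{2\ell[\alpha_t/\tau+o(1)]\}.
\]
The sum runs over $(y_1,y_2)$, $(x_j,y_1)$ and $(x_j,y_2)$, all of which are possible dimer levels. Letting $z\to\infty$ shows that $\sum w_{xy}=1$.

In the first sample, assign a fraction $\max(w_{xy},0)/Z$ of the sulfur sites to dimers with levels $(x,y)$, and leave the rest vacant. In the second, use the fractions $\max(-w_{xy},0)/Z$. The concentrations differ by $1/Z$. By Eq.~(\ref{small}), the spectra differ on $I$ by at most $\exp\{-2\ell[1/\tau+o(1)]\}$.

Take the least $\ell$ for which this is at most $\varepsilon/2$. Then $1/Z\ge\varepsilon^{\alpha_t+o(1)}\ge2\varepsilon^{\alpha+\delta}$ for small $\varepsilon$. Rounding the fractions to multiples of $1/M$ costs $O(\ell/M)$, which is negligible for large $M$. This proves Theorem~3.

The construction can be confined to a fixed fraction of the sites at the cost of a constant factor. The two concentrations can thus be placed near any prescribed value.

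\section{Convergence of the misfit function}

\emph{Locality.} Extend $H$ and $v$ by zero on the deleted orbitals. This leaves $m_H$ unchanged, and we denote it by $m_V$. With $G(z)=(z-H)^{-1}$, Cauchy's formula gives
\[
Mm_V(k)=\oint_{\partial\mathcal D}\oint_{\partial\mathcal D}k(z,z')\Tr[vG(z)vG(z')]\,\frac{dz\,dz'}{(2\pi i)^2}.
\]
We use the Combes--Thomas estimate~\cite{aw}: for a bounded finite-range Hamiltonian and $z$ at a fixed distance from its spectrum, the blocks $G_{ij}(z)$ decay exponentially in $|i-j|$. The constants depend only on that distance, the range and the norm. Products of boundedly many resolvents and finite-range operators decay likewise.

Let $D_i(V)=M(m_{V\cup\{i\}}-m_V)$. Deleting site $i$ changes $H$ and $v$ by bounded operators supported within a fixed distance of $i$. By the resolvent identity, the trace changes by four terms $\Tr[O_iO]$. Here $O_i$ is one of these local operators, and $O$ is a product of velocities and resolvents.

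Now also delete a distant site $j$. The factor $O_i$ does not change, and $O$ changes by products containing a local factor $O_j$. The corresponding traces are exponentially small in $|i-j|$. For some $\kappa>0$ we therefore have, in the norm of $\mathcal A^*$,
\begin{equation}
\|D_i(V)\|\le C,\qquad\|D_i(V\cup\{j\})-D_i(V)\|\le Ce^{-\kappa|i-j|}.
\label{local}
\end{equation}
For nearby $j$, the second bound follows from the first.

\emph{Separation of the averages.} Couple all concentrations by deleting the sites in a uniformly random order, and let $\bar m_n$ be the averaged measure. By Eq.~(\ref{local}), $\|\bar m_n-\bar m_{n'}\|\le C|n-n'|$. Each deletion lowers $Mq$ by at least $a$, so $|\bar m_n(1)-\bar m_{n'}(1)|\ge a|n-n'|$. Lemma~2, applied to $(\bar m_n-\bar m_{n'})/(C|n-n'|)$, gives
\[
\sup_I|\bar\Gamma_n-\bar\Gamma_{n'}|\ge c|n-n'|.
\]
By Cauchy's estimate, the $\lambda$-derivative of this difference is at most $C|n-n'|$. Its modulus therefore exceeds $c|n-n'|/2$ on a subinterval of $I$ of fixed length. This proves Eq.~(\ref{lip}), both for the integral and for any sufficiently fine uniform mesh.

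\emph{Fluctuations.} Assume $0<K<M$, since otherwise there are none. Consider the Markov chain that exchanges a random vacancy $i$ with a random occupied sulfur site $i'$. Its spectral gap is $M/[K(M-K)]$~\cite{ds}. With $U=V\setminus\{i\}$, the resulting Poincar\'e inequality gives
\[
\Var[M\Gamma(\lambda)]\le\frac K2\Big\langle\big|[D_i(U)-D_{i'}(U)](k_\lambda)\big|^2\Big\rangle .
\]
By symmetry, $D_i(\emptyset)$ is independent of $i$. Adding the sites of $U$ one at a time and using Eq.~(\ref{local}) gives
\[
\|D_i(U)-D_i(\emptyset)\|\le C\sum_{j\in U}e^{-\kappa|i-j|}.
\]
This sum is bounded. Given $i$, each other site lies in $U$ with probability $(K-1)/(M-1)\le n$, so the mean square of the sum is at most $Cn$. The same holds for $i'$. Hence $\Var\Gamma(\lambda)\le CKn/M^2=Cn^2/M$, uniformly on $I$.

Finally, $\chi(\hat n)\le\chi(n)$ and the triangle inequality give
\[
c|\hat n-n|\le\|\bar\Gamma_{\hat n}-\bar\Gamma_n\|_I\le2\|\Gamma-\bar\Gamma_n\|_I+4\varepsilon .
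\]
Taking the root mean square proves Eq.~(\ref{rate}) and completes Theorem~4. A wrong count means $|\hat n-n|\ge1/M$, so Chebyshev's inequality gives the probability quoted in the main text.

\section{Three solvable examples}

\emph{Paired vacancies bias the misfit.} Take isolated S--Mo--S units with one orbital per atom and zero on-site energies. The two Mo--S bonds have the same hopping $t$ and the same projection. Consider DC data at $T=0$. Let $g_0$ and $g_1$ be the spectra of a unit with zero and one vacancy. Their poles lie at $\pm\sqrt2t\pm i\eta$ and $\pm t\pm i\eta$ respectively, so $\psi=g_0-2g_1$ does not vanish on $I$.

As $M\to\infty$, the CA per unit is $(1-n)^2g_0+2n(1-n)g_1$. A sample in which both sulfur atoms of a unit are always removed together has spectrum $(1-n)g_0$. At the true concentration,
\[
\chi'(n)\propto n(1-n)\int_I\psi\,(g_1-g_0+n\psi)\,d\lambda .
\]
This vanishes for at most one $n\in(0,1)$. At every other concentration the minimum of $\chi$ is misplaced. Since $b=0$, Theorem~2(i) still gives the exact count.

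\emph{Without broadening the optical inversion can fail.} In the same unit, put the Mo level at $E_0>0$ and add a vertical S--S hopping $t'$ with $t'E_0>2t^2$. Take $T=\eta=0$, with the Fermi level at zero. In an intact unit, both mirror-even levels are empty, and the filled odd level has no velocity matrix elements. A unit with one vacancy has one level on each side of zero and absorbs. A unit with two vacancies does not absorb. The CA optical spectrum is therefore proportional to $n(1-n)$.

\emph{Exceptional hoppings exist.} Give each sulfur atom two orbitals. One forms a dimer with its own Mo orbital. The other forms an identical dimer, with the same $|d|$, with a partner sulfur atom, so that $a=\beta_1$. A sulfur pair with zero, one or two vacancies then carries three, one or no dimers. Three pairs with one vacancy each have $K=3$. One intact pair and two empty pairs have $K=4$. Both arrangements carry three dimers and have the same $\Gamma(E,\omega)$. The words ``almost every'' in Theorem~2(ii) therefore cannot be removed.

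\end{document}
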